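\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[title]{appendix}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbH}{\mathbb{H}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\lr}[2]{\langle #1,#2\rangle}

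\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\bf Strong Unique Continuation for Stochastic Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that wave equations with non-degenerate multiplicative noise have the strong unique continuation property, in a form usually associated with parabolic equations. The noise is a single Brownian motion, which multiplies either the velocity or the displacement. Suppose that the coefficients and the solution are smooth in space. If the solution vanishes almost surely to infinite order at one point and one instant, then it vanishes in the whole past light cone of that point.

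For finite energy solutions, with a time-dependent Lipschitz metric and bounded adapted drift coefficients, the corresponding conclusion follows from vanishing at one instant on a set of positive measure. No pseudo-convexity, analyticity or boundary condition is assumed. The cone cannot be enlarged, and H\"older continuity of the metric is not enough. For deterministic coefficients and data, almost every realization is nonzero almost everywhere in the domain of influence.

The proof uses Girsanov's theorem to turn the noise into a large, nearly scale-invariant damping or potential. For the resulting equation we prove a Carleman estimate in the form of a monotonicity formula.
\end{abstract}

\section{Introduction}

A nontrivial solution of a second order elliptic equation cannot vanish to infinite order at a point, nor on a set of positive measure. For parabolic equations the same holds on each time slice. Nothing of this kind is true for deterministic waves: a pulse may cross a region and leave it exactly at rest.

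Liao and L\"u \cite{LL} discovered that multiplicative noise improves unique continuation for waves, by proving it across certain characteristic surfaces. In this paper we show that the improvement goes much further. Inside its domain of influence, a stochastic wave obeys the two uniqueness principles just described, although it still travels at finite speed.

We first fix the setting. Let $(\Omega,\cF,\dbF,\dbP)$, $\dbF=\{\cF_t\}_{t\ge0}$, be a filtered probability space satisfying the usual conditions, and let $W$ be a one-dimensional $\dbF$-Brownian motion. Let $T>0$ and let $G\subset\R^n$, $n\ge1$, be a domain. We study the equation
\begin{equation}\label{main}
du_t-\n\cdot(h\n u)\,dt=(a_1u_t+\bm a_2\cdot\n u+a_3u)\,dt+(b_1u_t+b_2u)\,dW(t)\quad\text{in }(0,T)\times G.
\end{equation}
Here $h=h(t,x)$ is a deterministic symmetric matrix, which is bounded, uniformly positive definite and Lipschitz on $[0,T]\times G$. The coefficients $a_1,\bm a_2,a_3,b_1,b_2$ are progressively measurable and bounded in $(t,x,\omega)$. Let $\dbH_T$ be the space of adapted processes $u$ with paths in $C([0,T];H^1_{loc}(G))\cap C^1([0,T];L^2_{loc}(G))$ such that
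\[
\E\sup_{0\le t\le T}\int_{G'}(u^2+u_t^2+|\n u|^2)\,dx<\infty\qquad\text{for all }G'\Subset G .
\]

\begin{definition}
A solution of \eqref{main} is a process $u\in\dbH_T$ for which \eqref{main}, integrated from $0$ to $t$, holds almost surely in the sense of distributions on $G$, for every $t\in[0,T]$.
\end{definition}

We prove three results, each under a non-degeneracy condition on $b_1$ or on $b_2$.

\smallskip
1. {\bf Unique Continuation from Measurable Sets} (Theorem \ref{th1}). If $u(T,\cdot)$ vanishes almost surely on a measurable set $E$, then $u$ vanishes in the past light cone of every density point of $E$. In particular, unique continuation holds across every timelike surface (Corollary \ref{cor1}).

\smallskip
2. {\bf Strong Unique Continuation from a Single Point} (Theorem \ref{th2}). Let the coefficients and the solution be smooth in $x$. If $u(T,\cdot)$ vanishes almost surely to infinite order at $x_0$, then $u$ vanishes in the past light cone of $(T,x_0)$.

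\smallskip
3. {\bf Nonvanishing of Individual Realizations} (Theorem \ref{th3}). Let the coefficients and the data be deterministic. With probability one, $u(T,x)\neq0$ for almost every $x$ in the domain of influence of the data.

\smallskip
For deterministic wave equations, unique continuation across a surface is classical in two situations. One is that of strongly pseudo-convex surfaces \cite{Hor}. The other is that of non-characteristic surfaces and coefficients analytic in time \cite{Tat,RZ,Hor2}. Outside these cases it can fail for smooth potentials, as shown by Alinhac and Baouendi \cite{AB} and, with real potentials, by Liao, L\"u and Zhang \cite{LLZ}. Strong unique continuation for waves was studied by Masuda \cite{Mas}, Baouendi and Zachmanoglou \cite{BZ}, Lebeau \cite{Leb} and Vessella \cite{Ves}. In those works the solution vanishes to infinite order along a whole time interval, and the coefficients are analytic or independent of time. Uniqueness from a point or a measurable set at a single time belongs instead to the parabolic theory \cite{Poon,EFV,BuZ}.

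For stochastic wave equations, Carleman estimates go back to Zhang \cite{Zh}, and a local uniqueness theorem was proved by L\"u and Yin \cite{LY}; see also \cite{LZ}. As noted in \cite{Zh2}, solutions of stochastic equations are not analytic in time, so the methods based on analyticity are not available. Strong unique continuation has been proved for stochastic parabolic equations \cite{LL2}. We know of no published result on strong unique continuation, or on uniqueness from measurable sets, for stochastic hyperbolic equations.

The closest work, and our starting point, is \cite{LL}. There $h=I$ and $|b_1|\ge c_1>0$, and zeros are continued across a surface $\{\rho=0\}$ from the side $\{\rho>0\}$, provided that $\rho_t>0$ and that a weak convexity condition holds. It is also shown there that a solution vanishing in an unbounded cone vanishes identically. Relaxing the convexity condition and treating general observation regions are raised there as open problems. Theorem \ref{th1} answers both when $b_1$ is Lipschitz. Note that \cite{LL} allows $b_1$ to be merely bounded in $x$ and also treats an unknown source in the diffusion. We do not cover these two situations.

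The proof in \cite{LL} rests on the sign of the It\^o correction in a Carleman estimate. Our mechanism is different, and the It\^o correction is only an error term. Almost sure vanishing survives an equivalent change of measure. Hence the noise can be used as a control, as in the support theorem of Stroock and Varadhan \cite{SV}. We choose the measure so that, to leading order, \eqref{main} becomes
\[
u_{tt}+\frac{2K}{\tau}u_t-\Delta u=0\qquad\text{or}\qquad u_{tt}-\Delta u-\frac{K^2}{\tau^2}u=0,\qquad \tau=T+\e-t ,
\]
with $K$ large. Both equations favour frequencies below $K/\tau$ over higher ones. We express this through a weighted energy in a backward cone, which decreases in time and becomes negative for $K$ large. Its negativity at time $T$ bounds the frequency of $u(T,\cdot)$ at scale $\e$, uniformly in $\e$.

This argument adapts several known ideas: the frequency functions of \cite{GL,Poon,EFV}, monotone functionals of a definite sign as in \cite{Kato}, and powers of the Lorentzian distance as Carleman weights, which are used outside the light cone in \cite{AS}.

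Section \ref{sec2} states the results. Section \ref{sec3} contains the Carleman estimate, and Section \ref{sec4} derives the frequency bound from it. The theorems are proved in Sections \ref{sec5}--\ref{sec7}. The appendices give examples of nonuniqueness and a standard energy inequality.

\section{The main results}\label{sec2}

Our non-degeneracy condition is the following.

\begin{assumption}\label{con1}
One of two cases holds:
\begin{itemize}
\item[\rm(V)] (velocity noise) we set $b=b_1$;
\item[\rm(P)] (potential noise) $b_1\equiv0$, and we set $b=b_2$.
\end{itemize}
In either case $|b|\ge c_1$ for a constant $c_1>0$, and $b$ is Lipschitz in $(t,x)$ with a deterministic Lipschitz constant.
\end{assumption}

A $C^1$ curve $\xi:[t,T]\to G$ is \emph{timelike} if $|h(s,\xi(s))^{-1/2}\dot\xi(s)|<1$ for all $s\in[t,T]$. The \emph{past light cone} of $(T,x_0)$ is
\[
I^-(T,x_0)=\big\{(t,x)\in[0,T)\times G \;\big|\; \xi(t)=x\text{ and }\xi(T)=x_0\text{ for some timelike }\xi\big\}.
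\]
It is relatively open in $[0,T)\times G$. If $h=I$ and $G$ is convex, it is given by $|x-x_0|<T-t$.

We write $u\equiv0$ in a relatively open set if, almost surely, $u=0$ a.e.\ in that set. By continuity in time, $u$ and $u_t$ then vanish on each of its time slices, including the initial one.

\begin{theorem}\label{th1}
Let Assumption \ref{con1} hold and let $u$ solve \eqref{main}. Let $E\subset G$ be a measurable set such that, almost surely,
\[
u(T,x)=0\quad\text{for a.e. }x\in E .
\]
Then $u\equiv0$ in $I^-(T,x_0)$ for every point $x_0\in G$ at which $E$ has density one.
\end{theorem}

\begin{remark}\label{rem1}
Only the displacement is observed, and only at one time. For $G=\R^n$ and $h=I$, Theorem \ref{th1} and finite speed of propagation give an exact criterion. The function $u(T,\cdot)$ vanishes almost surely on $E$ if and only if $u(0,\cdot)$ and $u_t(0,\cdot)$ vanish almost surely on
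\[
\{x\in\R^n\mid |E\cap B(x,T)|>0\}.
\]
\end{remark}

\begin{remark}
The drift coefficients, and $b_2$ in case {\rm(V)}, are only bounded and adapted. Hence Theorem \ref{th1} applies to the difference of two solutions of a semilinear equation with drift $F(t,x,u,u_t,\n u)$ and diffusion $b_1u_t+\Sigma(t,x,u)$. It suffices that $b_1$ be as in case {\rm(V)} and that $F$ and $\Sigma$ be uniformly Lipschitz in the unknown.
\end{remark}

For surfaces, Theorem \ref{th1} removes every convexity condition.

\begin{corollary}\label{cor1}
Let Assumption \ref{con1} hold. Let $Q_0\subset(0,T)\times G$ be an open neighborhood of $(t_0,x_0)$, and let $\rho\in C^1(Q_0)$ satisfy
\begin{equation}\label{surf}
\rho=0\quad\text{and}\quad\rho_t>-|h^{1/2}\n\rho|\qquad\text{at }(t_0,x_0).
\end{equation}
If a solution of \eqref{main} vanishes in $Q_0\cap\{\rho>0\}$, then it vanishes near $(t_0,x_0)$.
\end{corollary}

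Condition \eqref{surf} covers all surfaces with $\rho_t>0$, and all timelike surfaces from either side. The inequality must be strict, because an advancing wave front gives equality.

To continue from a single point we need smoothness in space. No further regularity in time is required.

\begin{assumption}\label{con2}
Each spatial derivative of $h,a_1,\bm a_2,a_3,b_1,b_2$, of any order, is bounded in $(t,x,\omega)$.
\end{assumption}

\begin{theorem}\label{th2}
Let Assumptions \ref{con1} and \ref{con2} hold. Let $u$ be a solution of \eqref{main} with $\pa_x^\nu u\in\dbH_T$ for every multi-index $\nu$. If $x_0\in G$ and
\[
\pa_x^\nu u(T,x_0)=0\quad\text{almost surely, for every }\nu,
\]
then $u\equiv0$ in $I^-(T,x_0)$.
\end{theorem}

\begin{remark}\label{rem-dim}
For $u$ as smooth as in Theorem \ref{th2}, let $Z$ be the set of $x$ such that $u(T,x)=0$ almost surely but $u\not\equiv0$ in $I^-(T,x)$. Then $Z$ is covered by countably many smooth hypersurfaces, so its Hausdorff dimension is at most $n-1$.

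To see this, take a dense sequence $\{\zeta_j\}$ in the closed span of $\{u(T,x)\}_{x\in G}$ in $L^2(\Omega)$, and put $f_j=\E[\zeta_ju(T,\cdot)]$. By Theorem \ref{th2}, each point of $Z$ lies in one of the sets $\{\pa^\nu f_j=0,\ \n\pa^\nu f_j\neq0\}$.
\end{remark}

We do not know whether the smoothness in Theorem \ref{th2} can be dropped when the order of vanishing is measured in mean square.

Our last result concerns single realizations. For $G=\R^n$ and deterministic initial data $(u_0,u_1)$, put $S=\supp u_0\cup\supp u_1$. The open domain of influence at time $T$ is
\[
\cO_T=\big\{x\in\R^n\;\big|\;I^-(T,x)\text{ meets }\{0\}\times S\big\}.
\]

\begin{theorem}\label{th3}
Let $G=\R^n$ and let Assumption \ref{con1} hold. Suppose that the coefficients and the initial data $(u_0,u_1)\in H^1(\R^n)\times L^2(\R^n)$ are deterministic. Then the solution of \eqref{main} has the following properties.
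\begin{enumerate}
\item With probability one, $u(T,x)\ne0$ for a.e.\ $x\in\cO_T$.
\item Suppose also that Assumption \ref{con2} holds and that $u_0,u_1\in H^k(\R^n)$ for all $k$. Then for every $x_0\in\cO_T$ there is a multi-index $\nu$ such that $\pa_x^\nu u(T,x_0)\ne0$ with probability one.
\end{enumerate}
\end{theorem}

\begin{remark}
For $h=I$, the random set $\{x\mid u(T,x)\ne0\}$ therefore coincides almost surely with $\{x\mid\dist(x,S)<T\}$, up to a Lebesgue null set. The exceptional event in Theorem \ref{th3} may depend on the data and on $T$.
\end{remark}

\section{Carleman estimate in a backward cone}\label{sec3}

In this section we fix $L\ge1$ and $q_0\in(0,\frac14]$. Let $t_0<t_1<t_*$, and write
\[
\tau=t_*-t,\qquad\tau_0=t_*-t_0,\qquad\pa=(\pa_t,\n).
\]
On the set $\{t_0\le t\le t_1,\ |x|<2\tau\}$ we consider the equation
\begin{equation}\label{model}
dv_t-\n\cdot(h\n v)\,dt+\big(K\alpha v_t-K^2\tau^{-2}\mu v\big)dt=f\,dt+g\,dW(t),
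\end{equation}
where $K$ is a large parameter. The process $v$ is adapted, has the path regularity of $\dbH_T$, and satisfies $\E\sup_t\int_{|x|<2\tau}(v^2+|\pa v|^2)dx<\infty$. The coefficients $\alpha$ and $\mu$ are adapted and Lipschitz in $(t,x)$, uniformly in $\omega$. We assume that, for a constant $A>0$,
\begin{equation}\label{hyp}
\begin{gathered}
|h-I|\le L\tau,\qquad|\pa h|\le L,\qquad|\alpha|+\tau|\pa\alpha|\le L,\\
\tfrac12\le\mu\le2,\qquad|\n\mu|\le L,\qquad\mu_t\ge A,\qquad
|f|+|g|\le L\big(|\pa v|+K\tau^{-1}|v|\big).
\end{gathered}
\end{equation}

Let $q\in[q_0,\frac14]$, let $M\ge1$ be a constant to be chosen, and define
\begin{equation}\label{weight}
\f=\tau^2+2L\tau^3-|x|^2,\quad\kappa=\f^{\frac{1-n}2},\quad\sigma=\frac{\tau^3}{\f},\quad\varrho=M\sigma,\quad\lambda=qK,\quad z=\f^\lambda v .
\end{equation}
We work in the region $\{\f>0\}$, which is slightly larger than the backward light cone of $(t_*,0)$. Spatial integrals are taken over this region. For $\tau_0$ small we have there
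\[
|x|^2\le2\tau^2,\qquad\f\le2\tau^2\le1,\qquad\tau\le2\sigma,\qquad\tfrac12I\le h\le2I .
\]
Throughout the section, $C$ and the constants in $O(\cdot)$ depend only on $n,L,q_0$. In particular they do not depend on $M$, $A$, $K$ or $t_*-t_1$.

Put $(p^{jk})_{0\le j,k\le n}=\operatorname{diag}(1,-h)$, where the index $0$ refers to $t$. We sum over repeated indices and write
\[
\lr yz=p^{jk}\pa_jy\,\pa_kz=y_tz_t-h\n y\cdot\n z,\qquad\Box=\pa_jp^{jk}\pa_k .
\]
Define
\begin{align}
Yz&=-\tfrac12\lr\f z=(\tau+3L\tau^2)z_t-hx\cdot\n z,\nonumber\\
\Gamma&=\tfrac14\lr\f\f=\f+4L\tau^3+9L^2\tau^4-(h-I)x\cdot x .\label{Gamma}
\end{align}
Then $\f+\tau^3\le\Gamma\le\f+C\tau^3$, and $\Box\f=2(n+1)+O(\tau)$. Moreover,
\[
\f^\lambda\Box(\f^{-\lambda}z)=\Box z+\frac{4\lambda}\f Yz+\frac{4\lambda(\lambda+1)\Gamma-\lambda\f\Box\f}{\f^2}z,\qquad\f^\lambda v_t=z_t-\lambda\frac{\f_t}\f z .
\]
Since $\f\Box\f=2(n+1)\Gamma+O(\tau^3)$, equation \eqref{model} becomes
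\begin{equation}\label{zeq}
dz_t-\n\cdot(h\n z)\,dt+\Big(\frac{4\lambda}\f Xz+Uz\Big)dt=F\,dt+\f^\lambda g\,dW(t).
\end{equation}
Here $U=U_1-U_2$ and
\begin{equation}\label{XU}
X=Y+\frac{\alpha\f}{4q}\pa_t,\quad U_1=\frac{4\lambda^2\Gamma_1}{\f^2},\quad U_2=\frac{K^2\mu}{\tau^2},\quad\Gamma_1=\Big(1-\frac{n-1}{2\lambda}\Big)\Gamma-\frac{\alpha\f\f_t}{4q},
\end{equation}
while $F=\f^\lambda f+O(\lambda\sigma/\f)z$. Since $K/\tau\le C\lambda\tau/\f$, we get
\begin{equation}\label{Fg}
|F|\le C\Big(|\pa z|+\frac{\lambda\sigma}\f|z|\Big),\qquad\f^\lambda|g|\le C\Big(|\pa z|+\frac{\lambda\tau}\f|z|\Big).
\end{equation}
We write $X=X^j\pa_j=X^0\pa_t-hx\cdot\n$, and $\Div$ denotes the divergence in $(t,x)$.

The next identity is of the same type as the one in \cite{Zh}, which is also used in \cite{LL}. It is arranged so that each coefficient is differentiated only once.

\begin{lemma}\label{lem-id}
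Suppose that $z$ is smooth in $x$ and that $z_t$ is an It\^o process. Then
\begin{equation}\label{id}
2\kappa(Xz+\varrho z)\big[dz_t-\n\cdot(h\n z)dt+Uz\,dt\big]+\kappa X^0(dz_t)^2=d\cN+\n\cdot\cV\,dt+\cB\,dt,
\end{equation}
where
\begin{align*}
\cN&=\kappa\big[X^0(z_t^2+h\n z\cdot\n z+Uz^2)-2z_t\,hx\cdot\n z+2\varrho zz_t\big],\\
\cV&=\kappa\big[(\lr zz-Uz^2)\,hx-2(Xz+\varrho z)\,h\n z\big],\\
\cB&=\Div(\kappa X)\lr zz+\kappa\big[(Xp^{jk})\pa_jz\,\pa_kz-2p^{jk}(\pa_jX^l)\pa_kz\,\pa_lz\big]-\Div(\kappa UX)z^2\\
&\quad-2Xz\,\lr\kappa z-2z\lr{\kappa\varrho}z+2\kappa\varrho\big(Uz^2-\lr zz\big).
\end{align*}
\end{lemma}

\begin{proof}
The pair $(\cN,\cV)$ is the vector field
\[
J^j=2\kappa(Xz+\varrho z)p^{jk}\pa_kz-\kappa X^j\big(\lr zz-Uz^2\big).
\]
If $z$ is of class $C^2$, the product rule gives $\pa_jJ^j=2\kappa(Xz+\varrho z)(\Box z+Uz)-\cB$. In the stochastic case, $\cN$ is a quadratic polynomial in $z_t$ with leading coefficient $\kappa X^0$, and its coefficients are adapted and absolutely continuous in $t$. So It\^o's formula adds only the term $\kappa X^0(dz_t)^2$.
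\end{proof}

Our weighted energy is
\[
\cE(t)=\E\int\cN(t,x)\,dx .
\]
It has no sign, because of the term $-U_2z^2$.

\begin{theorem}\label{th-car}
There are positive constants $M,A_0,\bar\tau,K_0,C$, depending only on $n,L,q_0$, with the following property. Let \eqref{model} and \eqref{hyp} hold with $A\ge A_0$, $\tau_0\le\bar\tau$ and $K\ge K_0$. Then, for $q\in[q_0,\frac14]$ and $t\in[t_0,t_1]$,
\begin{equation}\label{mono}
\cE(t)+\E\int_{t_0}^t\!\int z^2\,dx\,ds\le\cE(t_0).
\end{equation}
Moreover, with $w=\f^{\lambda+(3-n)/4}v$,
\begin{equation}\label{coer}
\tau\cE(t)\ge\frac1C\,\E\int|\n w(t)|^2dx-\frac{CK^2}{\tau^2}\,\E\int w(t)^2dx .
\end{equation}
\end{theorem}

\begin{proof}
We take $\bar\tau$ small and $K_0$ large. In particular $\lambda\ge 8M^2$.

\smallskip
{\bf Step 1. The vector field and the potentials.} We have $|\alpha\f|+\tau|\pa(\alpha\f)|\le C\tau^2$. Hence \eqref{hyp} gives
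\begin{equation}\label{X1}
X^0=\tau+O(\tau^2),\quad\pa_jX^l=-\delta_j^l+O(\tau),\quad Xp^{jk}=O(\tau),\quad X\f=-2\f+O(\tau^3).
\end{equation}
It follows that $\tau/2\le X^0\le2\tau$ and
\begin{equation}\label{X2}
\kappa^{-1}\Div(\kappa X)=-(n+1)+(n-1)+O(\sigma)=-2+O(\sigma).
\end{equation}
Next, $(X^0)^2-hx\cdot x=\Gamma+O(\tau\f)$ and $\alpha\f\f_t=O(\tau\f)$. Therefore
\begin{equation}\label{X3}
(X^0)^2-hx\cdot x\ge\frac{\f+\tau^3}2,\qquad\Gamma_1\ge\frac{\f+\tau^3}2,\qquad U_1\ge\frac{2\lambda^2(1+\sigma)}\f .
\end{equation}

By \eqref{Gamma}, $\Gamma_1=(1-\frac{n-1}{2\lambda})\f+R$ with $|R|+\tau|\pa R|\le C\tau^3$. Thus $X\Gamma_1=-2\Gamma_1+O(\tau^3)$. Also $X\mu\ge\frac12A\tau-C\tau$. We obtain
\begin{equation}\label{X4}
XU_1=\big(2+O(\sigma)\big)U_1,\qquad XU_2\ge\Big(2+\frac A4\tau-C\tau\Big)U_2 .
\end{equation}
Finally, $U_2/U_1\le C\f/\tau^2$ by \eqref{X3}, so that
\begin{equation}\label{X5}
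U_2\le\frac{U_1}{16}+\frac{4U_2^2}{U_1}\le\frac{U_1}{16}+C\frac\f{\tau^2}U_2 .
\end{equation}

\smallskip
{\bf Step 2. A positive quadratic form.} Put $\cG=\dfrac{4(Xz)^2}{\f+\tau^3}-\lr zz$. We claim that
\begin{equation}\label{G}
|\lr zz|\le\cG,\qquad\frac\f{\tau^2}|\pa z|^2\le C\cG .
\end{equation}
This is a pointwise statement. After a linear change of the space variables we may suppose that $h=I$ at the given point and that $X=\gamma(\cosh\theta\,\pa_t+\sinh\theta\,\pa_1)$ with $\gamma>0$. By \eqref{X3}, $\gamma^2\ge(\f+\tau^3)/2$. Hence
\[
\cG\ge\frac{2(Xz)^2}{\gamma^2}-\lr zz=(z_t\cosh\theta+\pa_1z\sinh\theta)^2+(z_t\sinh\theta+\pa_1z\cosh\theta)^2+\sum_{j\ge2}(\pa_jz)^2 .
\]
The right-hand side dominates both $|\lr zz|$ and $e^{-2|\theta|}|\pa z|^2$. Since $e^{-|\theta|}\ge\gamma/(2X^0)$, this proves \eqref{G}.

We introduce three nonnegative quantities:
\[
S_1=\frac{(Xz)^2}\f,\qquad S_2=\sigma\big(\cG+U_1z^2\big),\qquad S_3=\tau U_2z^2 .
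\]
From \eqref{X3}, \eqref{X5}, \eqref{G} and $\lambda\ge M^2$ we get
\begin{equation}\label{S}
\begin{gathered}
\sigma|\lr zz|+\tau|\pa z|^2+\frac{\lambda^2(\sigma+\sigma^2)}\f z^2\le CS_2,\qquad
\lambda\varrho^2\Big(\frac1\f+\frac1{\tau^3}\Big)z^2\le S_2,\\
\frac{(Yz)^2}\f\le C(S_1+S_2),\qquad\sigma U_2z^2\le\frac{S_2}{16}+CS_3 .
\end{gathered}
\end{equation}

\smallskip
{\bf Step 3. Proof of \eqref{mono}.} We insert \eqref{zeq} into \eqref{id}, integrate, and take expectations. There are no lateral boundary terms, because every term contains a high power of $\f$. The stochastic integral has mean zero, by the Burkholder--Davis--Gundy inequality and the integrability of $v$. We find
\begin{equation}\label{ED}
\cE(t)+\E\int_{t_0}^t\!\int\kappa\cD\,dx\,ds=\cE(t_0),
\end{equation}
where
\[
\cD=\kappa^{-1}\cB+\frac{8\lambda}\f Xz\,(Xz+\varrho z)-2(Xz+\varrho z)F-X^0\f^{2\lambda}g^2 .
\]
To justify \eqref{ED} at our regularity, mollify $v$ in $x$. Since $h$ is Lipschitz, Friedrichs' lemma shows that the mollified process solves \eqref{model} with right-hand sides converging to $f$ and $g$ in $L^2$. The identity \eqref{ED} contains only first derivatives of $v$, so it passes to the limit.

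We now estimate $\cD$ term by term, using \eqref{S} each time.
\begin{itemize}
\item By \eqref{X1} and \eqref{X2}, the first two terms of $\kappa^{-1}\cB$ add up to
\[
\big(-2+O(\sigma)\big)\lr zz+2\lr zz+O(\tau)|\pa z|^2\ge-CS_2 .
\]
\item By \eqref{X2} and \eqref{X4},
\[
-\kappa^{-1}\Div(\kappa UX)z^2\ge\frac A4S_3-C\sigma(U_1+U_2)z^2\ge\Big(\frac A4-C\Big)S_3-CS_2 .
\]
\item We have
\[
\kappa^{-1}\lr\kappa z=(n-1)\frac{Yz}\f,\qquad\kappa^{-1}\lr{\kappa\varrho}z=\varrho\Big[(n+1)\frac{Yz}\f-\frac{3z_t}\tau\Big].
\]
So the fourth and fifth terms of $\kappa^{-1}\cB$ are bounded in absolute value by
\[
C\Big[S_1+\frac{(Yz)^2}\f+\varrho^2\Big(\frac1\f+\frac1{\tau^3}\Big)z^2+\tau z_t^2\Big]\le C(S_1+S_2).
\]
\item Since $\sigma/(\f+\tau^3)\le1/\f$, the last term of $\kappa^{-1}\cB$ equals
\[
2MS_2-\frac{8M\sigma(Xz)^2}{\f+\tau^3}-2M\sigma U_2z^2\ge MS_2-8MS_1-CMS_3 .
\]
\item By Young's inequality,
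\[
\frac{8\lambda}\f Xz\,(Xz+\varrho z)\ge4\lambda S_1-\frac{4\lambda\varrho^2z^2}\f\ge4\lambda S_1-4S_2 .
\]
\item By \eqref{Fg}, $\f F^2+\tau\f^{2\lambda}g^2\le CS_2$. Hence
\[
2|(Xz+\varrho z)F|+X^0\f^{2\lambda}g^2\le C(S_1+S_2).
\]
\end{itemize}
Adding these estimates gives
\[
\cD\ge(4\lambda-8M-C)S_1+(M-C)S_2+\Big(\frac A4-CM\Big)S_3 .
\]
We choose first $M$, and then $A_0$ and $K_0$, so that $\cD\ge S_3$. Since $\kappa S_3\ge z^2$, \eqref{mono} follows from \eqref{ED}.

\smallskip
{\bf Step 4. Proof of \eqref{coer}.} By \eqref{X3}, $X^0-(hx\cdot x)^{1/2}\ge(\f+\tau^3)/(8\tau)$. Therefore
\[
\kappa^{-1}\cN\ge\frac{\f+\tau^3}{8\tau}\big(z_t^2+h\n z\cdot\n z\big)+2\varrho zz_t+\frac\tau2U_1z^2-2\tau U_2z^2 .
\]
Since $\varrho^2/(\f+\tau^3)\le M^2\sigma/\f\le U_1/64$, we have
\[
2\varrho|zz_t|\le\frac{\f+\tau^3}{8\tau}z_t^2+\frac\tau8U_1z^2 .
\]
Together with \eqref{X5}, this gives
\[
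\tau\cN\ge\kappa\Big(\frac\f{16}|\n z|^2+\frac{\tau^2}4U_1z^2\Big)-\frac{CK^2}{\tau^2}\kappa\f z^2 .
\]
Now $w=(\kappa\f)^{1/2}z$, so $|\n w|^2\le C\kappa(\f|\n z|^2+\tau^2\f^{-1}z^2)$. As $U_1\ge1/\f$, \eqref{coer} follows.
\end{proof}

\section{A change of measure and a bound on the frequency}\label{sec4}

Fix $x_0\in G$. The substitution $x\mapsto h(T,x_0)^{-1/2}(x-x_0)$ preserves the form of \eqref{main}, so we may assume in this section that
\begin{equation}\label{norm}
x_0=0,\qquad h(T,0)=I .
\end{equation}
We write $B_r=B(0,r)$. All three theorems will follow from the next result.

\begin{proposition}\label{prop}
Let Assumption \ref{con1} hold and let $a\in(0,1)$. There is $r_0>0$ with the following property; it depends only on $n$, $a$, the bounds on the coefficients, and a lower bound for $\dist(x_0,\pa G)$. Let $u$ solve \eqref{main}, let $0<r\le\min\{r_0,T\}$, and suppose that
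\begin{equation}\label{nonzero}
\E\int_{B_{ar}}u(T-r,x)^2dx>0 .
\end{equation}
Then for each $\e\in(0,r]$ there are a probability measure $\dbQ_\e$ equivalent to $\dbP$, with expectation $\E_\e$, and a deterministic Lipschitz function $\chi_\e:\R^n\to[0,1]$ supported in $B_{2\e}$, such that
\begin{equation}\label{freq}
\e^2\,\E_\e\int\big|\n\big(\chi_\e u(T)\big)\big|^2dx+\e^N\le C_0\,\E_\e\int|\chi_\e u(T)|^2dx<\infty .
\end{equation}
The constants $N$ and $C_0$ may depend on $u$ and $r$, but not on $\e$.
\end{proposition}

\begin{proof}
Put
\[
t_0=T-r,\qquad t_*=T+\e,\qquad\tau=t_*-t,\qquad\tau_0=r+\e\in[r,2r],\qquad\vartheta=\frac{t-t_0}{\tau_0}.
\]
We work in $\cR=\{t_0\le t\le T,\ |x|\le4\tau\}$, which lies in $[0,T]\times G$ when $r_0$ is small. The letters $c_u$ and $C_u$ denote positive constants that may depend on $u$, $r$ and $a$, but not on $K$, $\e$ or $\omega$.

\smallskip
{\bf Step 1. The change of measure.} Let $A\ge1$ and $K\ge2$, with $A\tau_0$ small. Set $\iota=1$ in case (V) and $\iota=0$ in case (P), and define
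\begin{equation}\label{gam}
m(t)=K\Big(\frac1\tau-A\Big),\qquad\beta(t,x)=\frac{b(t,x)}{b(t,0)},\qquad
\gamma(t)=\begin{cases}-2m(t)/b(t,0)&\text{in case (V)},\\ m(t)^2/b(t,0)&\text{in case (P)}.\end{cases}
\end{equation}
The process $\gamma$ is adapted, and it is bounded on $[t_0,T]$ because $\tau\ge\e$. Define $\dbQ_\e$ by
\[
\frac{d\dbQ_\e}{d\dbP}=\exp\Big(\int_{t_0}^T\gamma\,dW-\frac12\int_{t_0}^T\gamma^2dt\Big).
\]
This measure is equivalent to $\dbP$ and agrees with $\dbP$ on $\cF_{t_0}$. By Girsanov's theorem, $dW=d\widetilde W+\gamma\,dt$ on $[t_0,T]$, where $\widetilde W$ is a Brownian motion under $\dbQ_\e$. So $u$ solves \eqref{main} with $\widetilde W$ in place of $W$ and with the additional drift $\gamma(b_1u_t+b_2u)$. By Lemma \ref{lem-en},
\[
\E_\e\sup_{t_0\le t\le T}\int_{|x|<4\tau}(u^2+|\pa u|^2)\,dx<\infty .
\]

Let $\ell(t)=\iota\int_{t_0}^tm\,ds$ and $v=e^\ell u$. In case (P) the additional drift is $m^2\beta u$. In case (V) it is $-2m\beta u_t+\gamma b_2u$, and
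\[
e^\ell(du_t+2m\beta u_t\,dt)=dv_t+\Big\{2m(\beta-1)v_t-\big[(2\beta-1)m^2+m'\big]v\Big\}dt .
\]
Hence in both cases $v$ solves \eqref{model} under $\dbQ_\e$, with
\[
\alpha=2\iota\Big(\frac1\tau-A\Big)(\beta-1),\qquad\mu=\big[\beta+\iota(\beta-1)\big](1-A\tau)^2+\frac\iota K .
\]
In case (V) the term $\gamma b_2v=O(K/\tau)v$ is included in $f$.

On $\cR$ we have $|h-I|+|\beta-1|\le C\tau$ and $|\pa h|+|\pa\beta|\le C$, where $C$ depends only on $n$ and the bounds on the coefficients. When $A\tau_0$ is small, also $\mu_t\ge\frac32A-C$. Thus \eqref{hyp} holds on $\cR$ once $A$ is large and $A\tau_0$ is small. The constant $L$ in \eqref{hyp} depends only on $n$ and the bounds on the coefficients.

We apply Lemma \ref{lem-en} and Gronwall's inequality to $v$, and use $\tau_0/\tau\le e^{2\vartheta}$ for $\vartheta\le\frac12$. This gives a constant $C_*\ge1$, depending only on $n$ and $L$, such that
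\begin{equation}\label{upper}
\E_\e\int_{|x|<4\tau}v(t)^2dx\le C_ue^{C_*K\vartheta}\qquad\text{for }0\le\vartheta\le\tfrac12 .
\end{equation}
These times lie in $[t_0,T]$, since $\tau_0\le2r$.

We now fix the constants in order. First put
\[
\eta=\frac{1-a}4,\qquad\delta=\frac{\eta^2}{24C_*},
\]
and choose $q_0\in(0,\frac14]$ so small that
\begin{equation}\label{q0}
\eta^{2q_0}\ge e^{-\delta/6}.
\end{equation}
Next take $M,A_0,\bar\tau$ from Theorem \ref{th-car}, and fix $A\ge A_0$ large enough for \eqref{hyp}. Then choose $r_0$ so that $2r_0\le\bar\tau$ and $Ar_0$ is small. The parameter $K$ is chosen last. We write $\f_0=\tau_0^2+2L\tau_0^3$, so that $\tau_0^2\le\f_0\le2\tau_0^2$.

\smallskip
{\bf Step 2. Negative energy around a Lebesgue point.} By \eqref{nonzero} there is $y\in B_{ar}$ with $\E u(t_0,y)^2>0$ which is a Lebesgue point of both $\E u(t_0,\cdot)^2$ and $\E|\pa u(t_0,\cdot)|^2$.

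In this step and the next we use Section \ref{sec3} with $x-y$ in place of $x$, with $q=\frac14$, and with $t_1=t_0+\tau_0/2$. This is allowed: for $t\le t_1$ we have $|y|<2\tau$, so the set $\{|x-y|<2\tau\}$ lies in $\cR$.

At $t=t_0$ we have $v=u$ and $v_t=u_t+\iota mu$. With $\zeta=\iota(\tau^{-1}-A)\f+q\f_t$, this gives
\[
z_t=\f^{\lambda-1}(K\zeta u+\f u_t),\qquad\n z=\f^{\lambda-1}\big(-2qK(x-y)u+\f\n u\big).
\]
Substituting into the definition of $\cN$, we get
\begin{equation}\label{N0}
\cN(t_0)\le\f^{2\lambda-\frac{n+3}2}\Big[K^2\big(\Theta+C_u|x-y|\big)u^2+C_uK\big(u^2+|\pa u|^2\big)\Big],
\end{equation}
where $\Theta$ is the value at $(t_0,y)$ of the Lipschitz function
\[
X^0\big(\zeta^2+4q^2\Gamma_1-\mu\f^2\tau^{-2}\big).
\]
For $q=\frac14$ we find
\[
\Theta=X^0\tau_0^2\Big[\Big(\iota-\frac12\Big)^2+\frac14-1+O\Big(A\tau_0+\frac1K\Big)\Big]\le-\frac{\tau_0^3}8 ,
\]
for both values of $\iota$, provided that $Ar_0$ is small and $K$ is large.

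The integral of $\f(t_0,\cdot)^{K/2-(n+3)/2}$ is comparable to $K^{-n/2}\f_0^{K/2}$. Dividing this function by its integral gives a probability density bounded by $C_uK^{n/2}e^{-c_uK|x-y|^2}$. Recall that $y$ is a Lebesgue point and that $\dbQ_\e=\dbP$ on $\cF_{t_0}$. So \eqref{N0} gives, for all large $K$ and uniformly in $\e$,
\begin{equation}\label{neg}
\cE(t_0)\le-c_uK^{2-n/2}\f_0^{K/2}.
\end{equation}

\smallskip
{\bf Step 3. Exponential growth near $y$.} By \eqref{mono}, the bound \eqref{neg} also holds for $\cE(t)$ when $0\le\vartheta\le\frac12$. We combine this with \eqref{coer}, in which $w^2=\f^{K/2+(3-n)/2}v^2$. For $K$ large this exponent is at least $K/3$, and so
\[
\E_\e\int\Big(\frac\f{\f_0}\Big)^{K/3}v(t)^2dx\ge c_uK^{-n/2}.
\]
Since $\f/\f_0\le1-\vartheta-|x-y|^2/(2\tau_0^2)$, it follows that
\[
\E_\e\int_{|x|<4\tau}\exp\Big(-\frac{K\vartheta}3-\frac{K|x-y|^2}{6\tau_0^2}\Big)v(t)^2dx\ge c_uK^{-n/2}.
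\]
Let $\vartheta\le2\delta$. By \eqref{upper} and the choice of $\delta$, the region $|x-y|\ge\eta\tau_0$ contributes at most $C_ue^{-K\eta^2/12}$ to this integral. Hence, for $K$ large,
\begin{equation}\label{grow}
\E_\e\int_{|x-y|<\eta\tau_0}v(t)^2dx\ge c_uK^{-n/2}e^{K\delta/3}\qquad\text{for }\delta\le\vartheta\le2\delta .
\end{equation}

\smallskip
{\bf Step 4. Negative energy at time $T$.} We apply Section \ref{sec3} again to the same process $v$. This time the cone is centred at $0$, and $q=q_0$, $t_1=T$. From now on $\f,\lambda,z,w,\cE$ refer to this choice. The computation leading to \eqref{N0} gives
\[
\cE(t_0)\le C_uK^2\f_0^{2\lambda}.
\]
On the set appearing in \eqref{grow} we have $|x|\le(1-3\eta)\tau_0$ and $\tau\ge(1-\eta)\tau_0$. Hence $\f\ge2\eta\tau_0^2\ge\eta\f_0$ there. By \eqref{q0}, on this set
\[
z^2\ge\f_0^{2\lambda}e^{-K\delta/6}v^2 .
\]
Now \eqref{mono} and \eqref{grow} yield
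\[
\cE(T)\le\f_0^{2\lambda}\big(C_uK^2-c_uK^{-n/2}e^{K\delta/6}\big).
\]
We fix $K$, independently of $\e$, so large that $\cE(T)\le-\f_0^{2\lambda}\le-r^{4\lambda}$. At $t=T$ we have $\tau=\e$, and \eqref{coer} gives
\[
\frac{\e^2}C\,\E_\e\int|\n w(T)|^2dx+\e^3r^{4\lambda}\le CK^2\,\E_\e\int w(T)^2dx .
\]
Here $w(T)=e^{\ell(T)}\chi_\e u(T)$ with $\chi_\e=\f(T,\cdot)_+^{\lambda+(3-n)/4}$. The number $e^{\ell(T)}$ is deterministic and at most $\e^{-K}$. Dividing by $e^{2\ell(T)}$, we obtain \eqref{freq} with $N=2K+3$.
\end{proof}

\section{Proof of Theorem \ref{th1} and Corollary \ref{cor1}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{th1}]
{\bf Step 1. A local statement.} Let $a\in(0,1)$ and let $r_0$ be given by Proposition \ref{prop}. We claim that, for $0<r\le\min\{r_0,T\}$,
\begin{equation}\label{local}
u(T-r,\cdot)=0\quad\text{almost surely on }\big\{x\;\big|\;|h(T,x_0)^{-1/2}(x-x_0)|<ar\big\}.
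\end{equation}
We use a density argument, as in the elliptic case \cite{dFG}. Pass to the coordinates \eqref{norm}, in which $E$ still has density one at the origin. If \eqref{local} fails, then \eqref{freq} holds.

Put $w_\e=\chi_\e u(T)\in H^1(\R^n)$. Since $\dbQ_\e$ is equivalent to $\dbP$, the function $w_\e$ vanishes $\dbQ_\e$-almost surely outside $B_{2\e}\setminus E$. This set has measure $o(\e^n)$. The Faber--Krahn inequality
\[
\int w_\e^2\,dx\le C_n|\{w_\e\ne0\}|^{2/n}\int|\n w_\e|^2dx
\]
and \eqref{freq} then give $\E_\e\int w_\e^2dx\le o(1)\,\E_\e\int w_\e^2dx$ as $\e\to0$. This is impossible, because by \eqref{freq} the expectation is finite and positive. So \eqref{local} holds.

\smallskip
{\bf Step 2. Propagation along timelike curves.} Let $(t,x)\in I^-(T,x_0)$, and let $\xi$ be a timelike curve joining the two points. By compactness and uniform continuity, there are $a<1$ and $r_1>0$ such that
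\[
\big|h(s,\xi(s))^{-1/2}\big(\xi(s')-\xi(s)\big)\big|<a(s-s')\qquad\text{for }t\le s'<s\le T,\ s-s'\le r_1 .
\]
For this $a$, one value of $r_0$ serves at all points of the curve. Choose $T=s_0>s_1>\dots>s_k=t$ with steps at most $\min\{r_0,r_1\}$.

By \eqref{local}, $u(s_1,\cdot)$ vanishes almost surely in a ball centred at $\xi(s_1)$. We apply Step 1 with $(s_1,\xi(s_1))$ in place of $(T,x_0)$ and with this ball in place of $E$, and repeat. After $k$ steps we find that $u(t,\cdot)$ vanishes almost surely near $x$. Since $(t,x)$ was arbitrary, $u\equiv0$ in $I^-(T,x_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By \eqref{surf} there is $\xi\in\R^n$ with $|h^{-1/2}\xi|<1$ and $\rho_t+\xi\cdot\n\rho>0$ at $(t_0,x_0)$. For small $s>0$, the solution vanishes near $(t_0+s,x_0+s\xi)$, and the open set $I^-(t_0+s,x_0+s\xi)$ contains $(t_0,x_0)$. Apply Theorem \ref{th1} with $t_0+s$ as the final time.
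\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec6}

We first bound the higher derivatives of $u$ under $\dbQ_\e$. The point is that the power of $\e$ which is lost does not depend on the number of derivatives.

\begin{lemma}\label{lem-high}
In the situation of Proposition \ref{prop}, suppose that Assumption \ref{con2} holds and that $\pa_x^\nu u\in\dbH_T$ for all $\nu$. Then there is $N'$ such that the measures constructed in its proof satisfy, for every $j\ge0$,
\begin{equation}\label{high}
\E_\e\|u(T)\|_{H^j(B_{4\e})}^2\le C_j\e^{-N'},\qquad0<\e\le r .
\end{equation}
Here $N'$ is independent of $j$ and $\e$, and $C_j$ is independent of $\e$.
\end{lemma}

\begin{proof}
We keep the notation of Section \ref{sec4}, with $K$ now fixed. With $e[\cdot]$ as in Lemma \ref{lem-en}, put
\[
e_j(t)=\sum_{|\nu|\le j}\E_\e\,e[\pa_x^\nu u](t),\qquad e_{-1}=0 .
\]
These quantities are finite by that lemma. Also $e_j(t_0)\le C_j$, since $\tau_0\ge r$ and $\dbQ_\e=\dbP$ on $\cF_{t_0}$.

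Let $y=\pa_x^\nu u$ with $|\nu|\le j$. Under $\dbQ_\e$,
\[
dy_t-\n\cdot(h\n y)\,dt=\big[\gamma(b_1y_t+b_2y)+\gamma k_\nu+f_\nu\big]dt+g_\nu\,d\widetilde W,
\]
where $k_\nu=[\pa_x^\nu,b_1]u_t+[\pa_x^\nu,b_2]u$. The terms $f_\nu$ and $g_\nu$ are linear combinations of $\pa_x^{\nu'}u$ and $\pa\pa_x^{\nu'}u$ with $|\nu'|\le j$. Their coefficients are bounded independently of $\e$.

By \eqref{gam}, $|\gamma|\le CK/\tau$ in case (V). In case (P), $|\gamma|\le CK^2/\tau^2$ and $b_1=0$. In both cases,
\begin{gather*}
|\gamma(b_1y_t+b_2y)|\le\frac{CK}\tau\Big(|y_t|+\frac K\tau|y|\Big),\\
|\gamma k_\nu|\le\frac{C_j}\tau\sum_{|\nu'|<j}\Big(|\pa_x^{\nu'}u_t|+\frac K\tau|\pa_x^{\nu'}u|\Big),
\end{gather*}
with $C$ independent of $j$. Lemma \ref{lem-en} and Young's inequality give a constant $N_1$, independent of $j$ and $\e$, such that
\[
e_j(t)\le C_j+\int_{t_0}^t\Big[\Big(\frac{N_1}\tau+C_j\Big)e_j+\frac{C_j}\tau e_{j-1}\Big]ds .
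\]
By Gronwall's inequality,
\[
e_j(t)\le C_j\tau(t)^{-N_1}\Big(1+\int_{t_0}^t\tau^{N_1-1}e_{j-1}\,ds\Big).
\]
Induction on $j$ yields $e_j\le C_j\tau^{-N_1-1}$. At $t=T$ this gives \eqref{high} with $N'=N_1+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
It suffices to prove \eqref{local} at $(T,x_0)$ for every $a\in(0,1)$, since Step 2 of the proof of Theorem \ref{th1} then applies without change. Suppose that \eqref{local} fails. In the coordinates \eqref{norm}, both \eqref{freq} and \eqref{high} then hold.

All derivatives of $u(T,\cdot)$ vanish at $0$, $\dbP$-almost surely and hence $\dbQ_\e$-almost surely. Taylor's formula and the Sobolev inequality on $B_{4\e}$ give, for every $j$,
\[
\int_{B_{2\e}}u(T)^2dx\le C_j\e^{2j+n}\sup_{B_{4\e}}|\n^ju(T)|^2\le C_j\e^{2j}\|u(T)\|_{H^{j+n}(B_{4\e})}^2 .
\]
Taking $\E_\e$ and using \eqref{freq} and \eqref{high}, we get
\[
\e^N\le C_j\e^{2j-N'}\qquad\text{for all }\e\in(0,r].
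\]
This is false for small $\e$ once $2j>N+N'$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sec7}

Let $W'$ be a Brownian motion on a second probability space, with expectation $\E'$. We work on the product of the two spaces. The following zero--one law is of a type familiar from the study of analytic Wiener functionals (cf.\ \cite{Kus}). We include its short proof.

\begin{lemma}\label{lem-01}
Let $\Phi$ be a square integrable functional of $(W+W')|_{[0,T]}$, and let $Z=\E'\Phi$. Then $\dbP(Z=0)$ is $0$ or $1$.
\end{lemma}

\begin{proof}
Let $\{\psi_j\}$ be an orthonormal basis of $L^2(0,T)$. Put $\xi_j=\int_0^T\psi_jdW$ and $\xi_j'=\int_0^T\psi_jdW'$, and regard $\Phi$ as a function of the sequence $\xi+\xi'$.

Fix $j$ and write $\hat\xi=(\xi_i)_{i\ne j}$. Integrating first in the variables $\xi_i'$ with $i\ne j$, we get
\[
Z=\frac1{\sqrt{2\pi}}\int_\R\Phi_j(s,\hat\xi)\,e^{-(s-\xi_j)^2/2}ds,\qquad\text{where}\quad\E\int_\R\Phi_j(s,\hat\xi)^2e^{-s^2/4}ds<\infty .
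\]
For almost every $\hat\xi$, this is an entire function of $\xi_j$. It therefore vanishes either identically or only on a discrete set. So the indicator of $\{Z=0\}$ agrees almost surely with a function of $\hat\xi$ alone.

This holds for every $j$. By independence, the indicator equals its conditional expectation given $(\xi_i)_{i>k}$, for every $k$. Kolmogorov's zero--one law completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We use the standard well-posedness of \eqref{main} on $\R^n$. For data in $H^1\times L^2$ there is a unique solution. It is adapted to the filtration of the driving Brownian motion, and its $H^1\times L^2$ norm is square integrable. Under Assumption \ref{con2} the same holds in $H^{k+1}\times H^k$ for every $k$. Existence follows by Picard iteration in the Duhamel formula (cf.\ \cite[Chapter 3]{LZ}), and uniqueness from the local energy inequality.

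Let $\hat u$ solve \eqref{main} with $W+W'$ in place of $W$ and with the same data. We apply $\E'$ to this equation. The integral with respect to $W'$ disappears, and the coefficients are deterministic. Thus $\E'\hat u$ solves \eqref{main}, and $u=\E'\hat u$ by uniqueness. Lemma \ref{lem-01} now gives
\[
\dbP\big(u(T,x)=0\big)\in\{0,1\}\qquad\text{for a.e. }x\in\R^n .
\]

Let $E$ be the set of $x\in\cO_T$ for which this probability is $1$. Suppose that $|E|>0$. Then $E$ has density one at some point $x_0\in E$. By Theorem \ref{th1}, $u_0$ and $u_1$ vanish on the open set $\{x\mid(0,x)\in I^-(T,x_0)\}$. But this set meets $S$, because $x_0\in\cO_T$. This is a contradiction. Hence $|E|=0$, and the first assertion follows from Fubini's theorem.

For the second assertion, Theorem \ref{th2} gives a multi-index $\nu$ with $\dbP(\pa_x^\nu u(T,x_0)=0)<1$. Since $\pa_x^\nu u(T,x_0)=\E'\pa_x^\nu\hat u(T,x_0)$, this probability is $0$ by Lemma \ref{lem-01}.
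\end{proof}

\begin{appendices}

\section{Examples of nonuniqueness}

The following examples, all with $G=\R^n$, mark the limits of our results.

\smallskip
1. \emph{The noise is needed.} Let $\psi$ be smooth with support $[0,1]$. The free wave $u=\psi(x_1-t)$ vanishes near $(T,0)$, but not in $I^-(T,0)$.

\smallskip
2. \emph{The cone cannot be enlarged.} Let $h=I$, and take any smooth data with compact support in $\{|x-x_0|>T\}$. By finite speed of propagation (see \cite[Appendix B]{LL}), the solution vanishes near $(T,x_0)$.

\smallskip
3. \emph{The dimension $n-1$ in Remark \ref{rem-dim} is attained.} Let $y$ be a nonzero solution of $dy_t=-y\,dt+y_t\,dW$. Then $u=y(t)\sin x_1$ solves $du_t-\Delta u\,dt=u_t\,dW$ and vanishes on $\{x_1=0\}$.

\smallskip
4. \emph{H\"older continuity of $h$ is not enough.} For $n\ge3$, Filonov \cite{Fil} constructed a uniformly positive definite matrix $h(x)$, H\"older continuous of every order less than one, with a nonzero compactly supported eigenfunction: $-\n\cdot(h\n\psi)=\Lambda\psi$. Let $y$ be a nonzero solution of $dy_t=-\Lambda y\,dt+y_t\,dW$. Then $u=y(t)\psi(x)$ solves \eqref{main} with $b_1=1$, and its support never spreads. So Theorem \ref{th1} fails for this $h$.

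\section{A local energy inequality}

Let $t_0<t_1<t_*\le t_0+1$, $\tau=t_*-t$ and $K\ge1$. Suppose that $\frac12I\le h\le2I$ and $|\pa h|\le L$ on the set $\{t_0\le t\le t_1,\ |x|\le4\tau\}$. Put
\[
e[y](t)=\int_{|x|<4\tau}\big(y_t^2+h\n y\cdot\n y+K^2\tau^{-2}y^2\big)dx .
\]

\begin{lemma}\label{lem-en}
Let $y$ be an adapted process with the path regularity of $\dbH_T$. Suppose that, in a spatial neighborhood of the above set,
\[
dy_t-\n\cdot(h\n y)\,dt=f\,dt+g\,dW(t),
\]
where $f$ and $g$ are almost surely square integrable in $(t,x)$. Then, with $C=C(n,L)$,
\begin{equation}\label{en}
\begin{aligned}
e[y](t)\le e[y](t_0)&+\int_{t_0}^t\Big[\frac{CK}\tau e[y]+\int_{|x|<4\tau}\big(2|fy_t|+g^2\big)dx\Big]ds\\
&+2\int_{t_0}^t\!\int_{|x|<4\tau}gy_t\,dx\,dW(s).
\end{aligned}
\end{equation}
If moreover $|f|+|g|\le C'(|y|+|\pa y|)$ for a constant $C'$, and $\E\,e[y](t_0)<\infty$, then $\E\sup_te[y](t)<\infty$ and the stochastic integral has mean zero. The same statements hold for vector-valued $y$.
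\end{lemma}

\begin{proof}
By mollification in $x$ and Friedrichs' lemma, it suffices to prove \eqref{en} when $y$ is smooth in $x$. By It\^o's formula, the differential of the integrand of $e[y]$ is
\[
\big[2\n\cdot(y_th\n y)+h_t\n y\cdot\n y+2K^2\tau^{-2}yy_t+2K^2\tau^{-3}y^2+2fy_t+g^2\big]dt+2gy_t\,dW .
\]
The ball shrinks with speed $4$ and $h\le2I$, so the total boundary contribution is nonpositive. The second, third and fourth terms are bounded by $CK/\tau$ times the integrand. This proves \eqref{en}.

For the remaining assertions, stop the process when $e[y]$ reaches a level $k$. Apply the Burkholder--Davis--Gundy and Gronwall inequalities, and let $k\to\infty$. In the vector-valued case, sum over the components.
\end{proof}

\end{appendices}

\end{document}
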